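\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}

\title{Computation of closed orbits and of GIT stability in single exponential time}
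\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a deterministic algorithm that takes a rational vector in a representation of a split reductive group and finds an integral change of coordinates and a diagonal one-parameter subgroup degenerating it to a closed orbit. In particular it decides stability, polystability and semistability for the whole group. The running time is polynomial in the input and in a bound for the exponents in the Hilbert--Mumford criterion, and a polynomial dependence on this bound is forced by the size of the output. For hypersurfaces and Hilbert points of degree $d$ in $n$ variables the time is $d^{O(n)}$, which is polynomial in the input when $d\ge n^{1+\epsilon}$. For nets of quadrics it is polynomial in $n$. We also prove that stability, polystability and null cone membership are equivalent under polynomial time reductions.
\end{abstract}

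\maketitle

\section{Introduction}\label{sec:intro}

The points of a quotient in Geometric Invariant Theory (GIT) are closed orbits. To place a given variety in a moduli space constructed by GIT, one has to decide whether its point $v$ is semistable, whether it is stable, and to which closed orbit it degenerates. The Hilbert--Mumford criterion makes these questions polyhedral once the right maximal torus is known, but it does not say how to find that torus.

Gallardo, Martinez-Garcia, Moon and Swinarski \cite{GMMS23} automated the polyhedral part. Their algorithms list the maximal non-stable and unstable states, and the polystable states, for one fixed torus $T$. The passage from $T$ to the group $G$ is left to a geometric analysis of each state, which they identify as the main obstacle in practice. They also show that a $T$-polystable state need not be $G$-polystable. This article gives an algorithm for the passage from $T$ to $G$. It does not enumerate states.

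\subsection{Main results}

Let $G$ be a split reductive group of rank $\ell$ and dimension $m$, and let $V$ be a representation. Two integers govern the complexity. The first, $B$, bounds the weights of $V$. The second, $H$, bounds the primitive one-parameter subgroups cut out by weights and roots. Thus $H$ is a bound on exponents of the kind requested in the AIM question discussed in \cite[Section 7.5]{GMMS23}. One can always take $H=(3B\ell)^\ell$. The definitions and the form of the input are in Section \ref{sec:GIT}.

\begin{theorem}\label{thm:main}
Given an integral vector $v\in V$, Algorithm \ref{alg:main} computes $\gamma\in G(\ZZ)$ and a one-parameter subgroup $\lambda$ of $T$ such that
\[
v_0=\lim_{t\to0}\lambda(t)\gamma^{-1}v
\]
exists and has a closed $G$-orbit. It decides whether $v$ is semistable, polystable or stable. The algorithm is deterministic, and its bit complexity is polynomial in $B$, $H$ and the length of the input.
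\end{theorem}

The polynomial is the same for all $G$ and $V$. Its dependence on $H$ cannot be improved to $H^{o(1)}$, since every valid $\gamma$ may need $H^{\Omega(1)}$ bits (Proposition \ref{prop:lower}).

The proof rests on a criterion that detects closed orbits by semistability. Write $J_v\colon\fg\to V$, $X\mapsto Xv$, for the infinitesimal action at $v$.

\begin{theorem}\label{thm:criterion}
Let $a\ge 2m\ell BH$ and $1\le r\le m$ be integers. For $v\in V$, the vector
\[
\Theta_r(v):=v^{\otimes a}\otimes{\textstyle\bigwedge^r}J_v\ \in\ W_r:=V^{\otimes a}\otimes{\textstyle\bigwedge^r}\fg^*\otimes{\textstyle\bigwedge^r}V
\]
is unstable if and only if $\overline{Gv}$ contains an orbit of dimension less than $r$.
\end{theorem}

In particular, $v$ is stable exactly when $\Theta_m(v)$ is semistable. The space $W_r$ is very large, but it can be replaced by a representation of polynomial size. This gives a statement in which $H$ does not appear.

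\begin{theorem}\label{thm:equivalence}
Given $(G,V,v)$, with $B$ written in unary, the problems of deciding whether $v$ is semistable, whether it is polystable, and whether it is stable are equivalent under deterministic polynomial time many-one reductions.
\end{theorem}

So a polynomial time algorithm for the general null cone problem, which is the aim of the program in \cite{BFG19}, would also decide stability and polystability.

\subsection{Applications to moduli theory}

Let $n,d\ge2$. Consider linearly independent forms $f_1,\dots,f_k$ of degree $d$ in $n$ variables, with integer coefficients of at most $b$ bits. They define a point of a Grassmannian, on which $\SL_n$ acts with the Pl\"ucker linearization. This includes hypersurfaces ($k=1$) and the $d$-th Hilbert points of subschemes of $\PP^{n-1}$.

\begin{theorem}\label{thm:moduli}
The semistability, polystability and stability of $\langle f_1,\dots,f_k\rangle$ can be decided in deterministic time $d^{O(n)}b^{O(1)}$. In the semistable case its polystable degeneration can be computed exactly in the same time. For $d=2$ these tasks can also be done in time $n^{O(k)}b^{O(1)}$.
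\end{theorem}

Let $D=\binom{n+d-1}{d}$ be the number of coefficients of a form. For fixed $\epsilon>0$ and $d\ge n^{1+\epsilon}$, the first bound is polynomial in $D$ and $b$. In the whole Calabi--Yau and general type range $d\ge n$, it is $D^{O(\log\log D)}b^{O(1)}$. Elimination in the $n^2$ entries of a change of coordinates leads to bounds of the shape $d^{O(n^2)}$, and we know of no better earlier bound for stability or polystability. The second bound gives polynomial time for nets of quadrics in any dimension.

The algorithm also decides which of the states listed in \cite{GMMS23} have a $G$-polystable general member (Corollary \ref{cor:general}).

We do not obtain polynomial time for hypersurfaces of fixed degree. For cubic forms our bound is $2^{O(n)}b^{O(1)}$, and the existence of a polynomial time decision procedure remains open.

\subsection{The infinitesimal action and lattice reduction}

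There are two ingredients. First, when $v$ degenerates to a smaller orbit, $v$ stays bounded while the largest nonzero minors of $J_v$ tend to zero. The covariant $\Theta_r$ thus turns a degeneration of weight zero into one of positive weight, which norm minimization detects.

Second, norm minimization gives only a group element that makes a vector short, whereas a degeneration requires certain coefficients to vanish exactly. We move this group element into a Siegel set by lattice reduction. A nonzero integer cannot be small, so the required coefficients vanish in the reduced basis. This argument uses no bounds on the degrees or coefficients of invariants.

\subsection{Related work}

B\"urgisser, Franks, Garg, Oliveira, Walter and Wigderson \cite{BFG19}, following work on operator and tensor scaling \cite{GGOW16,BGO18}, decide null cone membership by descent on the Kempf--Ness function \cite{KN79}, in time polynomial in the inverse of a weight margin. For products of special linear groups, the semistability \emph{decision} in Theorem \ref{thm:main} is essentially theirs, and Lemma \ref{lem:descent} is a rational version of their first order method. What is new here concerns stability, polystability and the exact degeneration. For barriers to faster optimization methods, see \cite{FR21,CNW26}.

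Exact destabilizing subspaces have been computed for quiver representations \cite{Che21,FSG23,IOS24}. Hirai and Sakabe \cite{HS24} proved that descent converges to the optimal destabilizing direction. Algebraic algorithms for orbit closures and for polystability are given by Popov \cite{Pop09} and by Derksen and Makam \cite{DM21}.

Both of our ingredients have classical precedents. Kempf \cite{Kem78} studied degenerations into a closed invariant set through an equivariant map vanishing on it. Kirwan \cite{Kir85} and Reichstein \cite{Rei89} showed that a small perturbation of the linearization on a blow-up destabilizes points that degenerate into the center. Theorem \ref{thm:criterion} is an explicit instance of this principle for the rank loci of $J_v$. The use of Siegel sets for integral vectors goes back to Borel and Harish-Chandra \cite{BHC62}, and Lemma \ref{lem:LLL} is the algorithm of \cite{LLL82} written for a root system. Elsenhans and Stoll \cite{ES24} use lattice reduction for hypersurfaces, and they bound the relevant weights much as we do in Section \ref{sec:examples}.

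\subsection{Organization of the paper}

Section \ref{sec:GIT} fixes notation. Section \ref{sec:closed} proves Theorems \ref{thm:criterion} and \ref{thm:equivalence}, and Section \ref{sec:algorithm} proves Theorem \ref{thm:main}. Section \ref{sec:cubic} illustrates the results on a cubic surface. Section \ref{sec:examples} proves Theorem \ref{thm:moduli} and the lower bound. The last section lists open problems. All notions of stability are taken over $\CC$.

\section{GIT stability}\label{sec:GIT}

\subsection{Groups and representations}\label{ssec:input}

Finite covers do not affect stability. We therefore take $G=Z\times G'$, where $Z$ is a power of $\CC^*$ and $G'$ is a simply connected Chevalley group \cite{Ste68}. Let $T$ be the standard maximal torus and $N$ its lattice of one-parameter subgroups. Let $\Phi$ consist of the roots together with the coordinate characters of $Z$ and their inverses. For $\lambda\in N_\RR$ put
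\[
|\lambda|:=\max_{\alpha\in\Phi}|\langle\lambda,\alpha\rangle|.
\]
This norm is Weyl invariant, so it extends by conjugation to all one-parameter subgroups of $G$.

Let $\cB$ be a Chevalley basis of $\fg$. It consists of the root vectors $e_\alpha$, the simple coroots and the coordinate cocharacters of $Z$. Write $x_\alpha(c)=\exp(ce_\alpha)$, and let $\Gamma\subset G(\ZZ)$ be the group generated by the $x_\alpha(1)$. Let $K\subset G$ be the maximal compact subgroup for which $e_\alpha^*=e_{-\alpha}$ and the elements of $N$ are self-adjoint. The Killing form on $\fg'$ and the standard form on the center give $\fg$ a $K$-invariant inner product with integral Gram matrix. On $\fg^*$ we use a multiple of the dual inner product whose Gram matrix is integral.

The \emph{input} consists of:
\begin{enumerate}
\item the integer matrices by which $\cB$ acts on $\fg$ and on $V$, in a basis of weight vectors of $V$ whose $\ZZ$-span $V_\ZZ$ is $\Gamma$-stable;
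\item the integral Gram matrix of a $K$-invariant inner product on $V$;
\item an integer $B\ge1$ with $|\langle\lambda,\chi\rangle|\le B|\lambda|$ for all $\lambda\in N_\RR$ and all weights $\chi$ of $V$;
\item a vector $v\in V_\ZZ$.
\end{enumerate}
Every representation has such a description. For $\Sym^d\CC^n$ one takes the monomial basis, with $\|x^I\|^2=I!$ and $B=d$. An element of $G(\QQ)$ is stored as a rational matrix acting on $V\oplus\fg$.

The space $W_r$ inherits a $\Gamma$-stable lattice and an integral Gram matrix. Its weight spaces are orthogonal, so we have the following fact.
\begin{equation}\label{eq:integral}
\text{Every nonzero weight component of an integral vector of $W_r$ has norm at least $1$.}
\end{equation}

\subsection{Hilbert--Mumford criterion}

A vector $v$ is \emph{unstable} if $0\in\overline{Gv}$, and \emph{semistable} otherwise. A nonzero vector is \emph{polystable} if $Gv$ is closed, and \emph{stable} if in addition $\dim Gv=m$. The closure $\overline{Gv}$ contains a unique closed orbit, and every other orbit in it has larger dimension.

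For a one-parameter subgroup $\lambda$, let $\mu(v,\lambda)$ be the least $\lambda$-weight occurring in $v$, with $\mu(0,\lambda)=+\infty$. This function is additive on tensor products. The limit $v_\lambda:=\lim_{t\to0}\lambda(t)v$ exists exactly when $\mu(v,\lambda)\ge0$. The \emph{state} $\Xi_v$ is the set of characters of $T$ occurring in $v$, and $\Xi_V$ is the set of weights of $V$. For $\lambda\in N_\RR$ we put $\mu(v,\lambda)=\min_{\chi\in\Xi_v}\langle\lambda,\chi\rangle$. We call $v$ \emph{$T$-unstable} if this is positive for some $\lambda\in N$, or equivalently for some $\lambda\in N_\RR$.

\begin{theorem}[{\cite[Theorem 2.1]{MFK94}, \cite[Theorem 1.4]{Kem78}}]\label{thm:HM}
For every $v$ there is a one-parameter subgroup $\lambda$ of $G$ such that $v_\lambda$ exists and has a closed orbit. The vector $v$ is unstable if and only if $\mu(v,\lambda)>0$ for some $\lambda$. It is stable if and only if $\mu(v,\lambda)<0$ for every nontrivial $\lambda$.
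\end{theorem}

\subsection{Extremal one-parameter subgroups}

\begin{definition}
A primitive $\lambda\in N$ is \emph{extremal} if the line $\RR\lambda$ is the intersection of the hyperplanes $\chi^\perp$, $\chi\in\Xi_V\cup\Phi$, that contain it. We denote by $H$ any given integer with $|\lambda|\le H$ for all extremal $\lambda$.
\end{definition}

The set $\cB\cap N$ is a basis of $N$, and its elements have norm at most $3$. By Cramer's rule one can therefore take $H=(3B\ell)^\ell$.

\begin{lemma}\label{lem:conformal}
Every $\lambda\in N$ is a sum $\sum_{i=1}^kc_i\lambda_i$, with $k\le\ell$, rational $c_i>0$ and extremal $\lambda_i$, such that for each $\chi\in\Xi_V$ the number $\langle\lambda_i,\chi\rangle$ is zero or has the sign of $\langle\lambda,\chi\rangle$. The element $\lambda'=\sum\lambda_i$ satisfies $|\lambda'|\le\ell H$ and has the same signs as $\lambda$ on $\Xi_V$.
\end{lemma}

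\begin{proof}
The hyperplanes $\chi^\perp$, $\chi\in\Xi_V\cup\Phi$, divide $N_\RR$ into rational polyhedral cones. These are pointed because $\Phi$ spans the dual of $N_\RR$, and their rays are generated by extremal elements. Apply Carath\'eodory's theorem to the smallest cone containing $\lambda$. The claim about $\lambda'$ follows at once.
\end{proof}

\section{Closed orbits and the null cone}\label{sec:closed}

\subsection{The covariant $\Theta_r$}

Fix $a\ge2m\ell BH$ and $1\le r\le m$, and write $u=\bigwedge^rJ_v$. The map $v\mapsto\bigwedge^rJ_v$ is polynomial and $G$-equivariant, and $J_v$ has rank $\dim Gv$. If $\mu(v,\lambda)\ge0$, then $\lambda(t)u$ tends to $\bigwedge^rJ_{v_\lambda}$. For such $\lambda$ we conclude that
\begin{equation}\label{eq:rankdrop}
\mu(u,\lambda)>0\iff\dim Gv_\lambda<r.
\end{equation}
For the algorithm it matters that the criterion holds one torus at a time.

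\begin{proposition}\label{prop:torus}
The following are equivalent.
\begin{enumerate}
\item $\Theta_r(v)$ is $T$-unstable.
\item There is $\lambda\in N$ with $\mu(v,\lambda)\ge0$ and $\dim Gv_\lambda<r$.
\item There is $\lambda\in N$ with $|\lambda|\le\ell H$ and $\mu(\Theta_r(v),\lambda)\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $u=0$, all three statements hold with $\lambda=0$. Assume $u\ne0$.

Suppose that (2) holds, and let $\lambda'$ be as in Lemma \ref{lem:conformal}. Then $\mu(v,\lambda')\ge0$ and $v_{\lambda'}=v_\lambda$. By \eqref{eq:rankdrop} the integer $\mu(u,\lambda')$ is positive, which gives (3). Clearly (3) implies (1).

Suppose that (1) holds, so that $a\mu(v,\lambda)+\mu(u,\lambda)>0$ for some $\lambda\in N$. If $\mu(v,\lambda)>0$, then $v_\lambda=0$ and (2) holds. Otherwise put $s=-\mu(v,\lambda)\ge0$, so that $\mu(u,\lambda)>as$. Write $\lambda=\sum c_i\lambda_i$ as in Lemma \ref{lem:conformal}. Let $\nu$ be the sum of the terms $c_i\lambda_i$ with $\mu(v,\lambda_i)\ge0$. Then $\mu(v,\nu)\ge0$.

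For each remaining index $i$ there is $\chi\in\Xi_v$ with $\langle\lambda_i,\chi\rangle\le-1$. The sign condition gives $\langle\lambda_j,\chi\rangle\le0$ for all $j$. Hence $-s\le\langle\lambda,\chi\rangle\le-c_i$, that is, $c_i\le s$. It follows that $|\lambda-\nu|\le\ell Hs$. A weight of $u$ is a sum of $r$ weights of $V$ and $r$ weights of $\fg^*$, so
\[
\mu(u,\nu)\ \ge\ \mu(u,\lambda)-2mB|\lambda-\nu|\ >\ (a-2m\ell BH)s\ \ge\ 0.
\]
By \eqref{eq:rankdrop}, a positive integral multiple of $\nu$ satisfies (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Every one-parameter subgroup is conjugate into $T$. By Theorem \ref{thm:HM}, $\Theta_r(v)$ is therefore unstable if and only if $\Theta_r(gv)$ is $T$-unstable for some $g\in G$. By Proposition \ref{prop:torus}, this means that $\dim Gv_\lambda<r$ for some one-parameter subgroup $\lambda$ of $G$ for which the limit exists. The closed orbit in $\overline{Gv}$ has the least dimension, and by Theorem \ref{thm:HM} it contains such a limit.
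\end{proof}

\subsection{Equivalence of the three stability problems}

The exponent $a$ can be exponentially large. A torus with small weights simulates it.

\begin{lemma}\label{lem:gadget}
Let $z_i\in U_i$, $0\le i\le k$, be nonzero vectors in representations of $G$. Let $n_0,\dots,n_k$ be positive integers with $n_i/n_{i-1}\in\{1,2\}$. Let the $i$-th factor of $S=(\CC^*)^k$ act on $U_{i-1}$ with weight $n_i/n_{i-1}$, on $U_i$ with weight $-1$, and trivially on the other $U_j$. Put $z=(z_0,\dots,z_k)\in\bigoplus U_i$ and $F(\lambda)=\sum n_i\mu(z_i,\lambda)$.
\begin{enumerate}
\item The vector $z$ is unstable for $G\times S$ if and only if $F(\lambda)>0$ for some $\lambda$. The $G$-component $\lambda$ of any destabilizing one-parameter subgroup has $F(\lambda)>0$.
\item If $F(\lambda)<0$ for all nontrivial $\lambda$, then $z$ is stable for $G\times S$.
\end{enumerate}
\end{lemma}

\begin{proof}
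A rational cocharacter $\sigma$ of $S$ acts on $U_i$ with some weight $\sigma_i$. This identifies the rational cocharacters with the rational vectors satisfying $\sum n_i\sigma_i=0$. We have
\[
\mu(z,(\lambda,\sigma))=\min_i\bigl(\mu(z_i,\lambda)+\sigma_i\bigr)\le F(\lambda)\Big/\sum n_i.
\]
Equality holds for exactly one $\sigma$, the one that makes all terms in the minimum equal. For trivial $\lambda$ this is $\sigma=0$. Both claims now follow from Theorem \ref{thm:HM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equivalence}]
We give a cycle of three reductions. The case $v=0$ is trivial in each.

\emph{Stability reduces to polystability.} If $J_v$ has rank less than $m$, then $v$ is not stable. Otherwise the two notions agree.

\emph{Polystability reduces to semistability.} Let $r$ be the rank of $J_v$. If $r=0$, then $v$ is a fixed point and is polystable. Otherwise choose $j$ with $2^j\ge2m\ell B(3B\ell)^\ell$, and put $a=2^jr$. By Theorem \ref{thm:criterion}, $v$ is polystable if and only if $\Theta_r(v)$ is semistable.

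Factor $J_v=PQ$ over $\QQ$, with $P\in\Hom(\CC^r,V)$ and $Q\in\Hom(\fg,\CC^r)$. Let separate copies of $\SL_r$ act on the two spaces $\CC^r$. The arithmetic-geometric mean inequality for singular values gives
\[
\min_{h\in\SL_r}\|gPh\|^r=r^{r/2}\,\|{\textstyle\bigwedge^r}(gP)\|\qquad(g\in G),
\]
and likewise for $Q$. Moreover $\bigwedge^rJ_v=\bigwedge^rQ\otimes\bigwedge^rP$. So $\Theta_r(v)$ is unstable for $G$ if and only if $Q\otimes P\otimes v^{\otimes2^j}$ is unstable for $G\times\SL_r\times\SL_r$. Now apply Lemma \ref{lem:gadget}(1) to
\[
z=(Q,P,1,\dots,1,v),\qquad(n_i)=(1,1,2,\dots,2^{j-1},2^j),
\]
where each $1$ lies in a trivial representation. We find that $v$ is polystable if and only if $z$ is semistable.

\emph{Semistability reduces to stability.} Let $y$ be the tuple formed by the Chevalley basis of $\fg'$ and by the vector $1$ in each character of $\Phi$ that is not a root. Then $\mu(y,\lambda)=-|\lambda|$ for every one-parameter subgroup $\lambda$ of $G$. Choose $j$ with $2^j>\ell(3B\ell)^\ell$. Apply Lemma \ref{lem:gadget} to $z=(y,1,\dots,1,v)$ and $(n_i)=(1,2,\dots,2^j)$. Here
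\[
F(\lambda)=2^j\mu(v,\lambda)-|\lambda|.
\]
If $v$ is semistable, then $F(\lambda)<0$ for all nontrivial $\lambda$, and $z$ is stable. If $v$ is unstable, then Lemma \ref{lem:conformal}, applied in a conjugate of $T$, gives $\lambda$ with $\mu(v,\lambda)\ge1$ and $|\lambda|<2^j$. Then $z$ is unstable.

In both constructions $j$ can be taken polynomially bounded. The new representations have polynomial dimension and weights bounded by $B+O(1)$. After clearing denominators, their input data can be written down in polynomial time.
\end{proof}

\section{Algorithms}\label{sec:algorithm}

Throughout this section we put
\[
a=2m\ell BH,\qquad L=3B(a+2m),\qquad\theta=2^{-2m^2L},\qquad\delta=\frac1{2m^3\ell H},\qquad\eta=\frac{\delta}{4L^2}.
\]
Every coroot, and every element of $\cB\cap N$, has eigenvalues in $[-L,L]$ on $W_r$. By the representation theory of $\mathfrak{sl}_2$, every element of $\cB$ then has operator norm at most $L$ on $W_r$.

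\subsection{Lattice reduction}

Order the positive roots by increasing height. Each $g\in G(\RR)$ has a unique Iwasawa decomposition
\[
g=k\,t\,u,\qquad k\in K,\quad t\in\exp(N_\RR),\quad u=\prod_{\alpha>0}x_\alpha(c_\alpha).
\]
Call $g$ \emph{reduced} if $|c_\alpha|\le1/2$ for all positive roots and $\alpha(t)\le2$ for all simple roots.

\begin{lemma}\label{lem:LLL}
Given $g\in G(\QQ)$, one can compute $\gamma\in\Gamma$ such that $g\gamma$ is reduced, in time polynomial in $B$, the size of $g$ and the length of the input.
\end{lemma}

\begin{proof}
Start with $\gamma=1$, and write $g\gamma=ktu$ at each stage. We have
\[
\Ad(g\gamma)^*\Ad(g\gamma)=\Ad(u)^*\Ad(t)^2\Ad(u).
\]
Block Gaussian elimination for the height grading of $\fg$ thus yields $\Ad(u)$ and the numbers $\alpha(t)^2$, all of which are rational. The $c_\alpha$ are read off in order of height. We alternate two steps.

First, run through the positive roots in order. At $\alpha$, multiply $\gamma$ on the right by $x_\alpha(-q)$, where $q$ is an integer nearest to the current $c_\alpha$. This changes only $c_\alpha$ and coordinates of greater height. At the end all $|c_\alpha|\le1/2$, and $t$ is unchanged.

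Second, if a simple root $\alpha_i$ has $\alpha_i(t)>2$, multiply $\gamma$ on the right by the Weyl element $x_{\alpha_i}(1)x_{-\alpha_i}(-1)x_{\alpha_i}(1)$ and return to the first step. Otherwise stop. A computation in the $\SL_2$ of $\alpha_i$ shows that this step replaces $t$ by $t\,\alpha_i^\vee(c)$, where
\[
c^2=c_{\alpha_i}^2+\alpha_i(t)^{-2}\le1/2.
\]
So the value $\varpi_i(t)$ of the $i$-th fundamental weight drops by a factor of at least $\sqrt2$, and the other $\varpi_j(t)$ do not change.

Let $z_i$ be the wedge product of the root vectors in the nilradical of the $i$-th maximal parabolic subalgebra. It is a highest weight vector of weight $k_i\varpi_i$ for some integer $k_i\ge1$. Hence $\|g\gamma z_i\|=\varpi_i(t)^{k_i}\|z_i\|$. The vector $\gamma z_i$ is nonzero and integral, so
\[
\varpi_i(t)^{k_i}\ \ge\ \|\Ad(g^{-1})\|^{-m}\,\|z_i\|^{-1}.
\]
Initially $\varpi_i(t)^{k_i}\le\|\Ad(g)\|^m$. Therefore the number of rounds is polynomial.

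These estimates also bound $|\log t|$ polynomially, since the component of $t$ in $Z$ never changes. After the first step of each round, the integer matrix $\gamma=g^{-1}ktu$ thus has polynomial bit size. Within that step, all numbers come from the initial $c_\alpha$ and the chosen integers through commutator relations, which are homogeneous for the height grading. They have polynomial size as well.
\end{proof}

The next proposition turns an approximate computation into an exact one.

\begin{proposition}\label{prop:exact}
Let $w\in W_r$ be integral, and let $g\in G(\RR)$ satisfy $\|gw\|<\theta$. If $\gamma\in\Gamma$ and $g\gamma$ is reduced, then $\gamma^{-1}w$ is $T$-unstable.
\end{proposition}

\begin{proof}
Write $g\gamma=ktu$ and $w'=\gamma^{-1}w$. The element $tu^{-1}t^{-1}$ is a product of at most $m$ factors $x_\alpha(c)$ with $|c|=\alpha(t)|c_\alpha|\le2^m$. The singular value decomposition in $\SL_2$ shows that each factor has norm at most $(1+|c|)^L\le2^{2mL}$ on $W_r$. Hence
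\[
\|tw'\|=\|(tu^{-1}t^{-1})\,tuw'\|\le\theta^{-1}\|tuw'\|=\theta^{-1}\|gw\|<1.
\]
The vector $w'$ is integral. By \eqref{eq:integral} and the orthogonality of weight spaces, $\chi(t)<1$ for every $\chi\in\Xi_{w'}$. In other words, $\mu(w',-\log t)>0$.
\end{proof}

\subsection{Descent}

Let $\cS\subset G(\QQ)$ consist of the elements $x_\alpha(\pm\eta)$ for all roots $\alpha$, and $h(1+\eta)^{\pm1}$ for all cocharacters $h\in\cB\cap N$.

\begin{lemma}\label{lem:descent}
Let $v'\in V$ be a real vector such that $y=\Theta_r(v')$ is unstable. Then some $\sigma\in\cS$ satisfies $\|\sigma y\|^2\le(1-\eta\delta/2)\|y\|^2$.
\end{lemma}

\begin{proof}
We may assume $y\ne0$. By Theorem \ref{thm:HM} and Proposition \ref{prop:torus}, there are $g\in G$ and $\lambda\in N$ with $|\lambda|\le\ell H$ and $\mu(gy,\lambda)\ge1$. Write $g=pk$, where $k\in K$ and $p$ lies in the parabolic subgroup of $\lambda$. This subgroup preserves $\mu(\cdot,\lambda)$, so $\mu(ky,\lambda)\ge1$. The element $\xi=\Ad(k^{-1})\lambda\in\fg$ therefore satisfies $\langle\xi y,y\rangle\ge\|y\|^2$.

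We claim that the coordinates of $\xi$ in $\cB$ have absolute value at most $2m^2|\lambda|$. We have $\|\xi\|=\|\lambda\|\le\sqrt m\,|\lambda|$. This bounds the coordinates along the root vectors and the center, and also the values of the roots on the Cartan component $\xi_0$ of $\xi$. The coordinate along the $i$-th simple coroot is $\langle\xi_0,\varpi_i\rangle$. The weight $\varpi_i$ is a nonnegative combination of simple roots with coefficient sum $\frac12\sum_{\alpha>0}\langle\alpha^\vee,\varpi_i\rangle$. This sum is at most $3m/2$, because each pairing is at most $6$. The claim follows.

Consequently some $X\in\cB$ has $|\langle Xy,y\rangle|\ge\delta\|y\|^2$, and this inner product is real. Put $\phi(s)=\|e^{sX}y\|^2/\|y\|^2$. Then $|\phi'(0)|\ge2\delta$, and $|\phi''(s)|\le4L^2e^{2L|s|}\le8L^2$ for $|s|\le\eta$. The set $\cS$ contains an element $e^{sX}$ with $\eta/2\le|s|\le\eta$ and $s\phi'(0)<0$. For this element,
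\[
\phi(s)\le1-2\delta|s|+4L^2s^2\le1-\delta|s|\le1-\eta\delta/2.\qedhere
\]
\end{proof}

\subsection{The closed orbit}

The algorithm never writes down a vector of $W_r$. It only uses the rational numbers
\[
E_r(v'):=\|\Theta_r(v')\|^2=\|v'\|^{2a}\,\|{\textstyle\bigwedge^r}J_{v'}\|^2\qquad(v'\in V_\QQ).
\]
The last factor is the $r$-th elementary symmetric function of the squared singular values of $J_{v'}$. It is, up to sign, a coefficient of the characteristic polynomial of a rational $m\times m$ matrix.

\begin{algorithm}\label{alg:main}
[Computation of the closed orbit in $\overline{Gv}$]\leavevmode\\
\textbf{Input:} The data of Section \ref{ssec:input} and the bound $H$.\\
\textbf{Output:} $\gamma$, $\lambda$ and $v_0$ as in Theorem \ref{thm:main}.
\begin{enumerate}[label=\arabic*.]
\item \textbf{for} $r=1,\dots,\operatorname{rank}J_v$ \textbf{do}
\item \qquad $g:=1$
\item \qquad \textbf{while} $E_r(gv)\ge\theta^2$ and some $\sigma\in\cS$ has $E_r(\sigma gv)\le(1-\eta\delta/2)E_r(gv)$ \textbf{do}
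\item \qquad\qquad $g:=\sigma g$
\item \qquad \textbf{if} $E_r(gv)<\theta^2$ \textbf{then do}
\item \qquad\qquad Compute $\gamma\in\Gamma$ with $g\gamma$ reduced, and put $v':=\gamma^{-1}v$
\item \qquad\qquad Compute $\lambda\in N$ in the relative interior of $C:=\{\nu\in N_\RR\mid\mu(v',\nu)\ge0\}$
\item \qquad\qquad \textbf{return} $(\gamma,\lambda,v'_\lambda)$
\item \textbf{return} $(1,0,v)$
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r_0$ be the dimension of the closed orbit in $\overline{Gv}$. If $\Theta_r(v)$ is unstable, then by Lemma \ref{lem:descent} the loop in line 3 can only end with $E_r(gv)<\theta^2$. Conversely, if it ends in this way, then $\Theta_r(v)$ is unstable by Lemma \ref{lem:LLL} and Proposition \ref{prop:exact}. By Theorem \ref{thm:criterion}, the test in line 5 therefore succeeds exactly when $r>r_0$.

If $Gv$ is closed, the test never succeeds, and line 9 gives a correct output. Otherwise it first succeeds at $r=r_0+1$. Proposition \ref{prop:exact} shows that $\Theta_r(v')$ is $T$-unstable. By Proposition \ref{prop:torus} there is $\nu\in C\cap N$ with $\dim Gv'_\nu\le r_0$, so $Gv'_\nu$ is the closed orbit. A character in $\Xi_{v'}$ that vanishes at the relative interior point $\lambda$ vanishes on all of $C$. Hence $v'_\lambda=(v'_\nu)_\lambda$, and this vector lies in the closed orbit too.

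The vector $v$ is semistable if and only if $v_0\ne0$. It is polystable if and only if $v\ne0$ and line 9 is reached. It is stable if and only if, in addition, $J_v$ has rank $m$.

It remains to bound the time. The loop in line 3 runs at most $1+2(\eta\delta)^{-1}\log(E_r(v)/\theta^2)$ times. This is polynomial in $B$, $H$ and the length of the input. The matrices in $\cS$ have entries of polynomial size, with a common denominator of polynomial size. So $g$, $gv$ and $E_r(gv)$ have polynomial size throughout, and all are computed exactly. Line 6 is Lemma \ref{lem:LLL}, and line 7 is linear programming.
\end{proof}

\subsection{General members of a state}

For $\Xi\subset\Xi_V$, let $V_\Xi$ be the sum of the corresponding weight spaces. The outputs of \cite{GMMS23} are subsets of this kind.

\begin{corollary}\label{cor:general}
There is a randomized algorithm, with error probability at most $1/4$ and running time as in Theorem \ref{thm:main}, that decides whether a general element of $V_\Xi$ is semistable, polystable or stable for $G$.
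\end{corollary}

\begin{proof}
Let $Y_r$ be the set of $v$ for which $\Theta_r(v)$ is unstable. It is closed. By Proposition \ref{prop:torus} and Lemma \ref{lem:conformal}, it is the union of the sets $GY_{r,\lambda}$, where $\lambda\in N$, $|\lambda|\le\ell H$ and
\[
Y_{r,\lambda}=\{v\mid\mu(v,\lambda)\ge0,\ \dim Gv_\lambda<r\}.
\]
There are at most $(2\ell H+1)^\ell$ such $\lambda$. Each $Y_{r,\lambda}$ is defined by equations of degree at most $m$ and is stable under the parabolic subgroup of $\lambda$. If $U^-$ is the opposite unipotent radical, then $U^-Y_{r,\lambda}$ is dense in $GY_{r,\lambda}$. In root coordinates the action map of $U^-$ has degree at most $m\dim V$.

B\'ezout's inequality \cite{Hei83} now bounds the sum of the degrees of the components of $Y_r$ by an explicit integer $\Delta$ of polynomial bit size. So $Y_r$ is cut out by polynomials of degree at most $\Delta$. The same argument, with the linear spaces $\{v\mid\mu(v,\lambda)>0\}$, applies to the null cone.

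Thus semistability, the dimension of the closed orbit in $\overline{Gv}$, and $\dim Gv$ all take their general values on $V_\Xi$ outside a hypersurface of degree at most $2\Delta+m$. Choose the coordinates of $v\in V_\Xi$ uniformly from a set of at least $4(2\Delta+m)$ integers. By the Schwartz--Zippel lemma, $v$ avoids this hypersurface with probability at least $3/4$. Apply Algorithm \ref{alg:main} to $v$.
\end{proof}

\section{Cubic surfaces}\label{sec:cubic}

We illustrate the difference between $T$ and $G$ for $G=\SL_4$ and $V=\Sym^3\CC^4$. Consider
\[
f=x_0x_3(x_1+x_2)+(x_1+x_2)^3+x_2^3.
\]
Its state consists of all six monomials of weight zero for $(1,0,0,-1)$. This is one of the $T$-polystable states in \cite[Section 4]{GMMS23}, so no diagonal one-parameter subgroup degenerates $f$ any further.

The integral substitution $x_1\mapsto x_1-x_2$ turns $f$ into $f'=x_0x_1x_3+x_1^3+x_2^3$. For $\lambda=(-1,2,0,-1)$ we obtain
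\[
f'_\lambda=x_0x_1x_3+x_2^3,
\]
the classical strictly polystable cubic surface \cite[Section 7.2]{Muk03}. The partial derivatives of $f'$ have a one-dimensional space of linear syzygies, and those of $f'_\lambda$ a two-dimensional one. These syzygies are traceless, so the two orbits have dimensions $14$ and $13$.

Hence $\Theta_{13}(f)$ is semistable and $\Theta_{14}(f)$ is unstable. By Proposition \ref{prop:torus}, $\Theta_{14}(f)$ is not $T$-unstable, while $\Theta_{14}(f')$ is. Algorithm \ref{alg:main} stops at $r=14$, and line 6 finds a substitution with this property.

\section{Examples and complexity}\label{sec:examples}

\subsection{Hypersurfaces and linear systems}

For $\SL_n$ acting on $\Sym^d\CC^n$, an extremal $\lambda$ spans the kernel of an integer matrix with $n-1$ rows. One row is $(1,\dots,1)$, and the others have Euclidean length at most $d$. By Hadamard's inequality we may take $H=2nd^{\,n-2}$. For linear systems we add a factor $\SL_k$. Its rank may be large, but it has little effect on $H$.

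\begin{proof}[Proof of Theorem \ref{thm:moduli}]
Let $G=\SL_k\times\SL_n$, $V=\CC^k\otimes\Sym^d\CC^n$ and $v=(f_1,\dots,f_k)$. The quotient of $V$ by $\SL_k$ is the affine cone over the Grassmannian. The fibers over its nonzero points are free $\SL_k$-orbits. So $v$ and $f_1\wedge\dots\wedge f_k$ have the same stability type, and the closed orbit in $\overline{Gv}$ maps onto the closed orbit that we want. We may take $B=d+1$. Since $k\le D\le d^{O(n)}$, it remains to bound $H$ and apply Theorem \ref{thm:main}.

Let $(\beta,\lambda)\in\ZZ^k\times\ZZ^n$ be extremal. Its line is cut out by $\sum\beta_c=0$, $\sum\lambda_i=0$, and those equations
\[
\beta_c=\beta_{c'},\qquad\lambda_i=\lambda_j,\qquad\beta_c+\langle\lambda,I\rangle=0\quad(x^I\text{ a monomial of degree }d)
\]
that it satisfies. Group the indices $c$ into classes by the value of $\beta_c$, with one unknown for each class. If a class occurs in an equation of the third kind, use that equation to eliminate its unknown. The remaining class unknowns occur only in $\sum\beta_c=0$. The solution space is a line, so there are at most two of them.

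We are left with an integer system in at most $n+2$ unknowns. Two of its rows have length at most $2kd$ and $\sqrt n$, and all others have length at most $2d$. Cramer's rule and Hadamard's inequality give $H\le kd^{O(n)}=d^{O(n)}$.

For $d=2$ we eliminate in the other order. Form the graph on $\{1,\dots,n\}$, loops allowed, whose edges are the satisfied equations $\lambda_i=\lambda_j$ and $\lambda_i+\lambda_j+\beta_c=0$. Along a spanning tree of a component $A$ we get $\lambda_i=\pm t_A+L_i(\beta)$. Here $t_A$ is a new unknown, and $L_i$ is an integer linear form with coefficients bounded by $n$. Each remaining edge either gives an equation in $\beta$ alone or expresses $2t_A$ through $\beta$. The $t_A$ that are not eliminated occur only in $\sum\lambda_i=0$, so again there are at most two. After clearing the factor $2$, we have an integer system in at most $k+2$ unknowns with coefficients $O(n^2)$. Since $k\le n^2$, this gives $H\le n^{O(k)}$.
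\end{proof}

The bounds in terms of $D$ stated in the introduction follow from $D\ge(d/n)^{n-1}$ and, for $d\ge n$, from $D\ge2^{n-1}$.

\subsection{A lower bound}

The following example encodes repeated squaring in a destabilizing subgroup.

\begin{proposition}\label{prop:lower}
For each $n$ there is an input of length $n^{O(1)}$, with $B=O(1)$ and $H=2^{O(n)}$, for which every $\gamma$ as in Theorem \ref{thm:main} has an entry of absolute value at least $2^{2^n}$.
\end{proposition}

\begin{proof}
Let the $i$-th factor of $\SL_2^{n+1}$ act on the variables $x_i,y_i$, for $0\le i\le n$. Put
\[
q_0=x_0-2y_0,\qquad q_i=x_{i-1}^2y_i-y_{i-1}^2x_i\quad(1\le i\le n).
\]
Apply Lemma \ref{lem:gadget} to $v=(q_n,\dots,q_0)$, with $F=\sum_i2^{n-i}\mu(q_i,\cdot)$. The resulting group has rank $2n+1$. Each weight has boundedly many nonzero coordinates, all of bounded size. So $B=O(1)$, and $H=2^{O(n)}$ by Hadamard's inequality.

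The $i$-th component of a one-parameter subgroup $\lambda$ of $\SL_2^{n+1}$ acts on linear forms with weights $\pm t_i$, where $t_i\ge0$. Let $p_i\in\PP^1$ be the zero of a form of weight $t_i$. Put $t_{-1}=0$, $\epsilon_i=t_i-2t_{i-1}$ and $c_i=\epsilon_i-\mu(q_i,\lambda)$. Then
\[
F(\lambda)=t_n-\sum_{i=0}^n2^{n-i}c_i.
\]
Expand $q_i$, for $i\ge1$, in eigencoordinates. A monomial vanishing to orders $(j,k)$ at $(p_{i-1},p_i)$ has weight $(2j-2)t_{i-1}+(2k-1)t_i$. Neither $q_i(p_{i-1},\cdot)$ nor $q_i(\cdot,p_i)$ vanishes identically, so some monomial has $j=0$ and some monomial has $k=0$. This gives $c_i\ge0$ and $c_i\ge2\epsilon_i$. Also $c_0\ge0$. Finally, for any $i\ge0$, if $q_i$ does not vanish at $p=(p_0,\dots,p_n)$, then $c_i\ge2t_i$.

Take all $t_i=1$ and $p_i=[2^{2^i}:1]$. Then all $q_i$ vanish at $p$, all $c_i$ are zero, and $F(\lambda)=1$. So $v$ is unstable.

Conversely, if $q_j(p)\ne0$ for some $j$, then
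\[
F(\lambda)\le t_n-2\Bigl(2^{n-j}t_j+\sum_{i>j}2^{n-i}\epsilon_i\Bigr)=-t_n\le0.
\]
Every destabilizing subgroup therefore has $t_n>0$ and $p_n=[2^{2^n}:1]$. For an output $(\gamma,\lambda)$ of Theorem \ref{thm:main}, the subgroup $\gamma\lambda\gamma^{-1}$ is destabilizing. Hence the component of $\gamma$ in the last $\SL_2(\ZZ)$ sends $x_n$ or $y_n$ to $\pm(x_n-2^{2^n}y_n)$.
\end{proof}

\section{Potential improvements and new problems}\label{sec:problems}

\subsection{Practical computation}

We have not implemented Algorithm \ref{alg:main}, and its constants are far from optimal. Proposition \ref{prop:exact} does not depend on how $g$ was found, so any numerical method can replace the descent when one is searching for a degeneration. A pair $(\gamma,\lambda)$ found with a smaller $a$ or a larger $\theta$ can be checked exactly. The stated constants are needed only to guarantee that no degeneration is missed.

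\subsection{Decision without coordinates}

Proposition \ref{prop:lower} bounds the size of $\gamma$ from below. It gives no lower bound for the three decision problems, which by Theorem \ref{thm:equivalence} have the same complexity.

\begin{question}
Can semistability, and hence stability and polystability, be decided in randomized time polynomial in $B$ and the length of the input?
\end{question}

\subsection{Positive characteristic}

We used characteristic zero twice: to identify the rank of $J_v$ with $\dim Gv$, and to minimize a Hermitian norm. The torus algorithms of \cite{GMMS23} have no such restriction.

\begin{question}
Can the stability of a form of degree $d$ in $n$ variables over $\mathbb F_q$ be decided in time $d^{O(n)}(\log q)^{O(1)}$?
\end{question}

\end{document}
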